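\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\op}{\mathfrak{op}}

\title[Deformed Bessel kernels]{Commuting operators for deformed Bessel kernels and the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The eigenfunctions of a time-and-band limiting operator are hard to compute unless a differential operator commutes with it. Using symbolic computation, F.~A.~Gr\"unbaum found such operators, of orders $4$, $6$, $10$ and $14$, for four deformations of the Bessel kernel tied to the master symmetries of the Korteweg--de Vries equation. He also observed that they are polynomials in Slepian's second order operators.

We prove these results by hand. Commutativity is reduced to a condition on power series at the origin, which is solved with the Cayley--Hamilton theorem. The four examples become the first cases of two formulas valid for all larger integer orders of the Bessel functions.
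\end{abstract}

\maketitle

\section{Introduction}

We first recall Slepian's theorem and its known deformations, and then describe what is proved here.

\subsection{Slepian's commuting operators}

Slepian and Pollak \cite{SP} analyzed signals limited in time and in frequency by means of a differential operator that commutes with the sine kernel. The radial version of the problem leads to
\[
L_\rho=-D_x^2+\frac{\rho^2-1/4}{x^2},\qquad f_\rho(x,z)=\sqrt{xz}\,J_\rho(xz),\qquad L_\rho f_\rho=z^2f_\rho ,
\]
where $\rho\ge0$. Fix $G,T>0$ and put
\begin{gather*}
K_\rho(z,w)=\int_0^Tf_\rho(x,z)f_\rho(x,w)\,dx,\\
\A_\rho=\partial_z(z^2-G^2)\partial_z+T^2z^2+G^2\,\frac{\rho^2-1/4}{z^2}.
\end{gather*}
Slepian \cite{S} proved that
\begin{equation}\label{slepian}
(\A_\rho)_zK_\rho(z,w)=(\A_\rho)_wK_\rho(z,w),
\end{equation}
where the subscript names the variable acted on. Indeed, $\A_\rho f_\rho$ is unchanged when $(z,G)$ and $(x,T)$ are exchanged, and one integrates by parts in $x$.

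\subsection{Deformations and master symmetries}

Duistermaat and Gr\"unbaum \cite{DG} obtained one half of the solutions of the bispectral problem by applying the Darboux process to the $L_\rho$ with $\rho$ an integer. Zubelli and Magri \cite{ZM} showed that the master symmetries of the Korteweg--de Vries equation are tangent to these families of potentials.

Extending his note \cite{G96}, Gr\"unbaum \cite[Theorems 5.1--5.4]{G21} carried \eqref{slepian} over to the first four families. In each case he applies an operator with undetermined coefficients to the kernel and solves the resulting equations by symbolic computation. The expression of the answer through the $\A_\rho$ is noticed afterwards.

A second approach was announced by Gr\"unbaum and Yakimov \cite{GY} and carried out by Casper and Yakimov \cite{CY}. By estimating the growth of Fourier algebras, it proves that a commuting operator exists for a much larger class of kernels. It bounds the order, and leaves the operator to be found from a linear system.

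\subsection{Statement of the results}

Let $\psi$ be obtained from $f_\nu$ by $n$ steps of the Darboux process, as described in Section~2. Here $n$ is $1$ or $2$ and $\nu\ge n$ is an integer. Let
\begin{equation}\label{kernel}
K(z,w)=\int_0^T\psi(x,z)\psi(x,w)\,dx,\qquad d=n\nu+1 .
\end{equation}
We construct an operator
\begin{equation}\label{shape}
\op=\sum_{j=0}^d\partial_z^j\,(z^2-G^2)^ja_j(z)\,\partial_z^j,\qquad a_d=1,
\end{equation}
with $a_j$ an even Laurent polynomial of degree $2d-2j$, such that
\begin{equation}\label{comm}
\op_zK(z,w)=\op_wK(z,w).
\end{equation}
It is an explicit polynomial in the $\A_\rho$, whose coefficients are polynomials in $G$, $T$ and the deformation parameters. This is Theorem~\ref{main}. The four theorems of \cite{G21} are the cases $(n,\nu)=(1,1),(1,2),(2,2),(2,3)$.

As in \cite{G21}, to say that $\op$ commutes with the integral operator on $L^2([-G,G])$ means that \eqref{comm} holds and that integration by parts leaves no terms at $\pm G$, which \eqref{shape} ensures. The two products then agree on all smooth functions on $[-G,G]$ that vanish near the singular point $z=0$. We return to that point in Section~6.

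The proof uses \eqref{slepian}, textbook formulas for Bessel functions and linear algebra. No derivative of $K$ is ever computed. Some of the ideas have a history. Describing a Darboux transform by conditions at a point of the spectral plane goes back to Wilson \cite{W}, see also \cite{BHY}. Our condition balances a boundary term against a point mass, as happens for the Krall polynomials and for the Bessel-type functions of Everitt and Markett \cite{EM,Ma}. The polynomial $\chi_\rho$ below is the classical determinant that decides whether a logarithm appears in the method of Frobenius.

\section{The Darboux process}

Put $y_\rho=\frac\pi2\sqrt{xz}\,Y_\rho(xz)$. From \cite[\S\S10.5, 10.6, 10.8]{DLMF} we take the recurrences
\begin{equation}\label{rec}
\partial_xf_\rho=\frac{\rho+\frac12}{x}f_\rho-zf_{\rho+1},\qquad
\partial_xf_{\rho+1}=-\frac{\rho+\frac12}{x}f_{\rho+1}+zf_\rho ,
\end{equation}
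which also hold for the $y_\rho$ and with $x$ and $z$ exchanged, and the formulas
\begin{gather}
f_\nu y_{\nu+1}-y_\nu f_{\nu+1}=-1,\label{cross}\\
y_\nu-f_\nu\log z=-2^{\nu-1}\sum_{j=0}^{\nu-1}\frac{(\nu-j-1)!}{4^j\,j!}(xz)^{2j-\nu+1/2}+\cdots.\notag
\end{gather}
The omitted part is $z^{\nu+1/2}$ times a power series in $z^2$.

Fix integers $1\le n\le\nu$ and an even polynomial $t(z)=\alpha+\beta z^2+\cdots$ of degree less than $2n$. Put
\[
\mu=\nu-n,\qquad k=\nu+n,\qquad \gamma_\rho=2^{2\rho-1}\rho!\,(\rho-1)! ,
\]
and define functions $\phi_j$ by
\begin{equation}\label{gen}
f_\nu-\frac{z^{2\nu}t(z)}{\gamma_\nu}\,(y_\nu-f_\nu\log z)=\frac{z^{\nu+1/2}}{2^\nu\nu!}\sum_{j\ge0}\phi_j(x)z^{2j}.
\end{equation}
The left side solves $L_\nu f=z^2f$, so $L_\nu\phi_0=0$ and $L_\nu\phi_j=\phi_{j-1}$. For $j<\nu$ the function $\phi_j/\sqrt x$ is a Laurent polynomial. The first two are
\[
\frac{\phi_0}{\sqrt x}=x^\nu+\alpha x^{-\nu},\qquad
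\frac{\phi_1}{\sqrt x}=-\frac{x^{\nu+2}}{4(\nu+1)}+\frac{\alpha x^{2-\nu}}{4(\nu-1)}+\beta x^{-\nu}\quad(\nu\ge2).
\]

A Darboux step starts from a Schr\"odinger operator $L$ and a solution $\phi\ne0$ of $L\phi=0$. With $v=\phi'/\phi$ one has $L=(-D_x-v)(D_x-v)$, and the step exchanges the two factors. It turns a solution of $Lf=z^2f$ into the solution $\tilde f$ of the new equation given by
\begin{equation}\label{step}
f'=vf+z\tilde f,\qquad \tilde f'=-v\tilde f-zf .
\end{equation}
For $z\neq0$ the map $f\mapsto\tilde f$ is invertible.

We make $n$ steps from $L_\nu$. Starting with $P_0=1$, use the function $P_j\phi_j$, with logarithmic derivative $v_j$, and put $P_{j+1}=(D_x-v_j)P_j$. By induction $\ker P_j$ is spanned by $\phi_0,\dots,\phi_{j-1}$. So $P_j\phi_j$ is nonzero and, because $P_jL_\nu\phi_j=0$, it is annihilated by the current operator. Put $P=P_n$ and
\[
\psi=z^{-n}Pf_\nu,\qquad \theta=x^{\nu^2/2}\,\mathrm{Wr}(\phi_0,\dots,\phi_{n-1}).
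\]
The final operator is $-D_x^2-\frac1{4x^2}-2\partial_x^2\log\theta$. For $n=1$ we get $\theta=x^{\mu^2/2}(x^{2\nu}+\alpha)$, and for $n=2$ a constant multiple of
\[
x^{\mu^2/2}\Big(x^{4\nu}+2(\nu+1)\alpha x^{2\nu}+4\nu(\nu+1)\beta x^{2\nu-2}-\frac{\nu+1}{\nu-1}\alpha^2\Big).
\]
Comparing coefficients identifies the steps, and hence the eigenfunctions, in the examples of \cite{G21}:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
\text{theta function in \cite{G21}}&(n,\nu)&\alpha&\beta\\ \hline
\theta_2=x^2+t_1&(1,1)&t_1&\\
\theta_3=\sqrt x\,(\frac34x^4+t_2)&(1,2)&\frac43t_2&\\
\theta_4=\frac{15}{32}x^8+\frac{15}4t_2x^4+t_3x^2-\frac52t_2^2&(2,2)&\frac43t_2&\frac4{45}t_3\\
\theta_5=\sqrt x\,(\frac{525}{2048}x^{12}+\frac{35}8t_3x^6+\frac34t_4x^4-\frac73t_3^2)&(2,3)&\frac{32}{15}t_3&\frac{32}{525}t_4
\end{array}
\]

On $x>0$ the operator $P$ is singular only at the zeros of $\theta$. So that \eqref{kernel} makes sense, we assume there are none in $(0,T]$. For a family $f(x,z)$ of solutions of $Lf=z^2f$ write
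\[
K_f(z,w)=\frac{f(T,z)f'(T,w)-f'(T,z)f(T,w)}{z^2-w^2}.
\]
Its derivative in $T$ is $f(T,z)f(T,w)$. The $v_j$ are rational with at most a simple pole at $0$, and $n\le\nu$, so $\psi/\sqrt x$ is analytic at $x=0$. Hence $K_\psi\to0$ as $T\to0$, and $K=K_\psi$. Likewise $K_\rho=K_{f_\rho}$. Finally, substituting \eqref{step} in the definition of $K_f$ gives
\begin{equation}\label{kstep}
K_{\tilde f}(z,w)=\frac wz\,K_f(z,w)+\frac{f(T,z)}z\,\tilde f(T,w).
\end{equation}

Passing to the variables $Gx$ and $z/G$, \emph{we take $G=1$} and write $c=T^2$. To restore $G$ in the formulas of Section~5, make the substitution
\begin{equation}\label{scale}
(c,\alpha,\beta)\longmapsto(G^2T^2,\;G^{2\nu}\alpha,\;G^{2\nu+2}\beta).
\end{equation}
We may also take $z,w>0$, since $z\mapsto-z$ preserves each $\A_\rho$ and multiplies $\psi$ by a constant.

\section{Slepian's operators near the origin}

Let $e_s=z^{s+1/2}$, where all indices have the parity of $\mu$. Let $F_s$ be the space of formal series in $e_s,e_{s+2},\dots$, and let $\delta_s(h)$ be the coefficient of $e_s$ in $h$. The $\A_\rho$ are symmetric for the pairing $\langle g,h\rangle=\operatorname{Res}_{z=0}gh$. Since $\langle e_s,h\rangle=\delta_{-s-2}(h)$, the orthogonal complement of $F_s$ is $F_{-s}$.

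Fix $\rho\ge0$ and write $\A=\A_\rho$ in this section. Then
\begin{equation}\label{tri}
\A e_s=(\rho^2-s^2)e_{s-2}+b_se_s+ce_{s+2},\qquad b_s=(s+1)^2-\tfrac14 .
\end{equation}
So $\A$ preserves both $F_\rho$ and $F_{-\rho}$. Let $\chi_\rho$ be the characteristic polynomial of the $\rho\times\rho$ tridiagonal matrix by which it acts on $F_{-\rho}/F_\rho$. It is monic, with coefficients in $\mathbb Q[c]$. The Cayley--Hamilton theorem says that
\begin{equation}\label{CH}
\chi_\rho(\A)F_{-\rho}\subset F_\rho .
\end{equation}

For a sum $R$ of polynomials in single Slepian operators, put
\[
\dot R=[R,\log z],\qquad B_R(g,h)=\langle g,\dot Rh\rangle .
\]
The form $B_R$ is skew, since $R$ is symmetric. As $\partial_se_s=e_s\log z$, the matrix of $\dot R$ is obtained by differentiating that of $R$ with respect to $s$. In particular $\dot\A e_s=-2se_{s-2}+2(s+1)e_s$, so $\dot\A F_\rho\subset F_{-\rho}$. By the Leibniz rule, every polynomial $R$ in $\A$ satisfies
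\begin{equation}\label{B0}
\dot RF_\rho\subset F_{-\rho},\qquad\text{that is,}\qquad B_R=0\ \text{ on }F_\rho\times F_\rho .
\end{equation}

Now let $\rho\ge2$ and $R=(\chi_\rho q)(\A)$ for some polynomial $q$. We need the next two rows of $B_R$. The first is
\begin{equation}\label{B1}
B_R(e_{\rho-2},h)=-\gamma_\rho\,\delta_\rho\big(q(\A)h\big),\qquad h\in F_\rho .
\end{equation}
To see this, write $\dot R=[\chi_\rho(\A),\log z]\,q(\A)+\chi_\rho(\A)[q(\A),\log z]$ and look for the coefficient of $e_{-\rho}$ in $\dot Rh$. The second term contributes nothing, by \eqref{B0} and \eqref{CH}. In the first, the only way from $F_\rho$ to $e_{-\rho}$ is to start at $e_\rho$ and step down $\rho$ times. This produces the factor
\[
\frac d{ds}\prod_{j=0}^{\rho-1}\big(\rho^2-(s-2j)^2\big)\Big|_{s=\rho}=-2\rho\prod_{j=1}^{\rho-1}4j(\rho-j)=-\gamma_\rho .
\]

The first row determines the second. If $\Gamma$ is any linear form on $F_{\rho-4}$ that vanishes at $e_{\rho-4}$ and agrees with $B_R(e_{\rho-2},\cdot)$ on $F_\rho$, then
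\begin{equation}\label{B2}
B_R(e_{\rho-4},h)=\Gamma\Big(\frac{\A-b_{\rho-2}}{4(\rho-1)}\,h\Big),\qquad h\in F_{\rho-2}.
\end{equation}
Indeed, $[\A,R]=0$ gives $[\A,\dot R]=[R,\dot\A]$. So for $g,h\in F_{\rho-2}$
\[
B_R(\A g,h)-B_R(g,\A h)=\langle Rg,\dot\A h\rangle+\langle\dot\A g,Rh\rangle=0,
\]
because $R$ maps $F_{\rho-2}$ into $F_\rho$ and $\dot\A$ maps it into $F_{-\rho}$. With $g=e_{\rho-2}$ this reads
\[
4(\rho-1)B_R(e_{\rho-4},h)+cB_R(e_\rho,h)=B_R\big(e_{\rho-2},(\A-b_{\rho-2})h\big).
\]
For $h\in F_\rho$ this is \eqref{B2}, by \eqref{B0}. For $h=e_{\rho-2}$ the two sides are also opposite, by skewness, and so they vanish. Then $4(\rho-1)B_R(e_{\rho-4},e_{\rho-2})=c\,\Gamma(e_\rho)$, which is \eqref{B2} again.

\section{A criterion for commutativity}

In this section we assume that $\alpha\ne0$ and that $T$ is not a pole of any $v_j$. Put
\[
m(z)=\frac{\gamma_\nu}{z^{2\nu}t(z)},\qquad M(g,h)=\langle g,mh\rangle ,
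\]
and consider an operator
\begin{equation}\label{ansatz}
R=p(\A_\mu)+\sum_{i=1}^n(\chi_{\mu+2i}\,q_i)(\A_{\mu+2i})
\end{equation}
with polynomials $p,q_i$. By \eqref{CH} the $i$-th term of the sum maps $F_{-\mu}$ into $F_{\mu+2i}$, so $R$ preserves $F_\mu$ and $F_{-\mu}$. Suppose that
\begin{equation}\label{crit}
\begin{gathered}
B_R(g,h)=M(g,Rh)-M(Rg,h)\\
\text{for } g=e_s,\quad h\in F_{s+2},\quad s=\mu,\mu+2,\dots,k-2 .
\end{gathered}
\end{equation}
Both sides are skew. Both vanish on $F_k\times F_k$, by \eqref{B0} and because $mF_k\subset F_{-\mu}$. So they agree on all of $F_\mu\times F_\mu$, which means that
\begin{equation}\label{crit2}
[R,\log z+m]\,F_\mu\subset F_{-\mu}.
\end{equation}

Fix $w>0$ and let $\Delta(z)=(R_z-R_w)K(z,w)$. We show that $\Delta=0$ by placing it in two spaces that meet only in zero. One reflects its behavior at infinity and the other its behavior at the origin.

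From here on, functions of $x$ are evaluated at $x=T$. Put
\[
\mathcal M=\mathbb C(z)f_\nu+\mathbb C(z)f_{\nu+1},\qquad
\mathcal P=\mathbb C[z^{-1}]f_\nu+\mathbb C[z^{-1}]f_{\nu+1},\qquad \mathcal E=z^{-1}\mathcal P .
\]
These sums are direct, since $J_\nu$ has infinitely many positive zeros and shares none with $J_{\nu+1}$. For $g\in\mathcal M$ let $\hat g$ be the result of replacing $f_\nu,f_{\nu+1}$ by $y_\nu,y_{\nu+1}$. By \eqref{rec}, the three spaces are stable under $\partial_z$, and $g\mapsto\hat g$ commutes with $\partial_z$. The same recurrences show that $\mathcal P$ contains $z^{-1}\psi'$ and all the successive Darboux transforms of $f_\nu$, and that the hats of $\psi$ and $\psi'$ are $z^{-n}Py_\nu$ and its $x$-derivative.

\subsection*{At infinity}
Each $\A_\rho$ preserves $\mathcal E$. Indeed, $\A_\rho$ is $z(\partial_z^2+T^2)z$ plus a polynomial in $\partial_z$ and $z^{-1}$, and for $f=f_\nu,f_{\nu+1}$ and $j\ge0$ Bessel's equation gives
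\[
z(\partial_z^2+T^2)z^{-j}f=-2jz^{-j}\partial_zf+\mathrm{const}\cdot z^{-j-1}f\in\mathcal E .
\]
By \eqref{kstep}, $K-(w/z)^nK_\nu$ is a finite sum of products $g(z)u(w)$ with $g\in\mathcal E$ and $u$ smooth. The same holds for $K_\rho-(w/z)^nK_\nu$ when $\rho=\mu,\mu+2,\dots,k$, because by \eqref{rec} $\pm f_\rho$ is also reached from $f_\nu$ in $n$ Darboux steps, each moving the order up or down by one. So it holds for $K-K_\rho$. By \eqref{slepian} we may replace $K$ with $K-K_\rho$ in the part of $\Delta$ that involves $\A_\rho$. Hence $\Delta\in\mathcal E$.

\subsection*{At the origin}
Identifying functions with their expansions at $z=0$, let
\[
\mathcal W=\{g\in\mathcal M:\ g\in F_\mu,\ \ \hat g-(\log z+m)g\in F_{-\mu}\}.
\]
By \eqref{crit2}, $R$ preserves $\mathcal W$. So does multiplication by an even rational function regular at $0$. Clearly $\psi\in F_\mu$, and applying $-mz^{-n}P$ to \eqref{gen} gives
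\[
\hat\psi-(\log z+m)\psi=-\frac{m\,z^{\mu+1/2}}{2^\nu\nu!}\sum_{j\ge n}(P\phi_j)z^{2j}\in F_{-\mu}.
\]
The same holds after differentiating in $x$, so $\psi,\psi'\in\mathcal W$. Therefore $\mathcal W$ contains $K_\psi(\cdot,w)$ and all its $w$-derivatives. Hence $\Delta\in\mathcal W$.

\subsection*{Conclusion}
Let $h$ be $\psi$ or $\psi'$ and consider $\Delta\hat h-\hat\Delta h$. It is a polynomial in $z^{-1}$ by \eqref{cross}, since $\Delta\in z^{-1}\mathcal P$ and $h\in z\mathcal P$. Since $\Delta,h\in\mathcal W$, the terms with $\log z+m$ cancel and it lies in $F_\mu F_{-\mu}\subset z\,\mathbb C[[z]]$. So it is zero. But $\psi$ and $\hat\psi$ are independent solutions of one Schr\"odinger equation, so $\psi\hat\psi'-\hat\psi\psi'\ne0$. The two equations then force $\Delta=0$, and we have proved the following.

\begin{proposition}\label{prop}
Let $\alpha\ne0$ and let $T$ not be a pole of any $v_j$. If the operator \eqref{ansatz} satisfies \eqref{crit}, then $R_zK=R_wK$.
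\end{proposition}

\section{Commuting differential operators}

We now exhibit solutions of \eqref{crit}.

\subsection{One Darboux step}

Here $\mu=\nu-1$, and on $F_\mu$ we have $M(g,h)=\gamma_\nu\alpha^{-1}\delta_\mu(g)\delta_\mu(h)$. Take
\begin{equation}\label{one}
R=\chi_{\nu+1}(\A_{\nu+1})+(\nu+1)\alpha\,\A_{\nu-1}.
\end{equation}
In \eqref{crit} we have only $g=e_{\nu-1}$ and $h\in F_{\nu+1}$. The left side is $-\gamma_{\nu+1}\delta_{\nu+1}(h)$, by \eqref{B0} and \eqref{B1}. The right side is $-4\nu(\nu+1)\gamma_\nu\delta_{\nu+1}(h)$, by \eqref{tri}. These are equal.

\subsection{Two Darboux steps}

Here $\mu=\nu-2$, $k=\nu+2$, and on $F_\mu$
\[
M(g,h)=\frac{\gamma_\nu}\alpha\Big(\delta_\mu(g)\delta_\nu(h)+\delta_\nu(g)\delta_\mu(h)-\frac\beta\alpha\,\delta_\mu(g)\delta_\mu(h)\Big).
\]
Since $\A_{\nu\pm2}=\A_\nu\pm4(\nu\pm1)z^{-2}$, the extra terms in $z^{-2}$ cancel in
\begin{equation}\label{pencil}
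\alpha\,\frac{\A_k-b_\nu}{4(\nu+1)}+\alpha\,\frac{\A_\mu-b_\mu}{4(\nu-1)}+\beta=\ell(\A_\nu),
\end{equation}
where $\ell(\xi)=\dfrac{\alpha\nu\,(\xi-\nu^2+5/4)}{2(\nu^2-1)}+\beta$.

Define a linear form $\Lambda$ on $F_\mu$ by
\[
\Lambda(e_\mu)=0,\qquad \Lambda=\delta_\nu\circ\big(\chi_\nu(\A_\nu)+\alpha\big)\ \text{ on }F_\nu .
\]
By \eqref{tri}, the form $\delta_\rho\circ\A_\rho^j$ on $F_\rho$ is a nonzero integer multiple of $\delta_{\rho+2j}$ plus a $\mathbb Q[c]$-combination of the earlier $\delta_s$. So there are unique polynomials $p$ and $q$ with
\[
\Lambda=\delta_\mu\circ p(\A_\mu)\ \text{ on }F_\mu,\qquad \Lambda=\delta_k\circ q(\A_k)\ \text{ on }F_k .
\]
As $\Lambda$ ends with $\delta_{3\nu}$, their degrees are $\nu+1$ and $\nu-1$. Their coefficients lie in $\mathbb Q[c,\alpha]$, and the leading ones are nonzero rational numbers. Take
\begin{equation}\label{two}
R=-\frac{\gamma_\nu}{\gamma_k}\,(\chi_kq)(\A_k)+(\chi_\nu\ell)(\A_\nu)+\alpha\,p(\A_\mu).
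\end{equation}

To verify \eqref{crit}, note that $\delta_\mu\circ(\A_\mu-b_\mu)=-4(\nu-1)\delta_\nu$ on $F_\mu$. Together with \eqref{CH} this gives, for $h\in F_\mu$,
\[
\delta_\mu(Rh)=\alpha\Lambda(h),\qquad
\delta_\nu(Rh)=\delta_\nu\big((\chi_\nu\ell)(\A_\nu)h\big)-\alpha\Lambda\Big(\frac{\A_\mu-b_\mu}{4(\nu-1)}h\Big).
\]
First let $g=e_\nu$ and $h\in F_k$. The left side of \eqref{crit} is $\gamma_\nu\Lambda(h)$, by \eqref{B0} and \eqref{B1}. The right side is $\gamma_\nu\alpha^{-1}\delta_\mu(Rh)$, which is the same.

Next let $g=e_\mu$ and $h\in F_\nu$. To the three terms of $R$ apply \eqref{B2} with $\Gamma=\gamma_\nu\Lambda$, \eqref{B1} and \eqref{B0}, respectively. This gives
\[
\frac\alpha{\gamma_\nu}B_R(e_\mu,h)=\alpha\Lambda\Big(\frac{\A_k-b_\nu}{4(\nu+1)}h\Big)-\alpha\,\delta_\nu\big(\ell(\A_\nu)h\big).
\]
On the other side $M(Re_\mu,h)=0$, since $\delta_\mu(Re_\mu)=\delta_\mu(h)=0$, while
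\[
\frac\alpha{\gamma_\nu}M(e_\mu,Rh)=\delta_\nu\big((\chi_\nu\ell)(\A_\nu)h\big)-\alpha\Lambda\Big(\frac{\A_\mu-b_\mu}{4(\nu-1)}h\Big)-\beta\Lambda(h).
\]
By \eqref{pencil} the difference of the last two displays is
\[
\Lambda\big(\ell(\A_\nu)h\big)-\delta_\nu\big((\chi_\nu(\A_\nu)+\alpha)\,\ell(\A_\nu)h\big),
\]
and this is zero by the definition of $\Lambda$.

\subsection{The form of the operator}

In both \eqref{one} and \eqref{two} the first polynomial has degree $d=n\nu+1$ and a nonzero rational leading coefficient, and the others have lower degree. Let $\op$ be $R$ divided by that coefficient. Proposition~\ref{prop} gives \eqref{comm}. Its two restrictions disappear by continuity, since $\op$ is polynomial in $(\alpha,T)$ and $K_\psi$ is analytic where $\theta(T)\neq0$.

It remains to check \eqref{shape}, by a standard argument (compare \cite[Section 2]{GY}). Since $\op$ is formally symmetric and even, removing leading terms one at a time writes it as $\sum_{j\le d}\partial_z^jr_j\partial_z^j$, with even Laurent polynomials $r_j$ and $r_d=(z^2-1)^d$. Each monomial $z^i\partial_z^l$ of $\A_\rho$ has $l-2\le i\le2$, so each monomial of $\op$ has $l-2d\le i\le2d$. Those with $i=2d$ add up to $z^{2d}(\partial_z^2+T^2)^d$. Thus $r_j$ has degree $2d$ and no exponent below $2j-2d$.

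Integration by parts leaves no term at $z=1$ for $\A_\rho$, hence none for $\op$. Suppose that $r_i$ vanishes there to order at least $i$ for every $i<j$. Take a polynomial $g$ of degree less than $j$ and $h=z^j/j!$. Only the $j$-th summand contributes to the boundary term of $\int(g\,\op\, h-h\,\op\, g)$ at $z=1$, so
\[
\sum_{i<j}(-1)^ig^{(i)}(1)\,r_j^{(j-1-i)}(1)=0 .
\]
As $g$ is arbitrary, $r_j$ vanishes to order at least $j$ at $z=1$. Being even, it is divisible by $(z^2-1)^j$. This completes the proof of our main result.

\begin{theorem}\label{main}
Let $n\in\{1,2\}$, let $\nu\ge n$ be an integer, and let $\theta$ have no zero in $(0,T]$. The integral operator with kernel \eqref{kernel} on $L^2([-G,G])$ commutes with an operator $\op$ of the form \eqref{shape}, of order $2n\nu+2$. Up to a rational factor, $\op$ is given by \eqref{one} or \eqref{two} with the substitution \eqref{scale}. In particular it is a sum of polynomials in $\A_{\nu-n},\A_{\nu-n+2},\dots,\A_{\nu+n}$ whose coefficients are polynomials in $G,T,\alpha,\beta$.
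\end{theorem}

\subsection{The four examples}

We evaluate the formulas in order to compare them with \cite{G21}. Additive constants play no role in the comparison.

\subsubsection*{First example}
Here $\chi_2(\xi)=(\xi-\frac34)^2-4c$, so up to a constant
\[
\op=\A_2^2-\tfrac32\A_2+2t_1G^2\A_0-\tfrac{11}2G^2T^2 .
\]
With $Q=z^2-G^2$ one has $(\partial Q\partial+V)^2=\partial^2Q^2\partial^2+2\partial Q(1+V)\partial+(QV')'+V^2$. This gives the coefficients listed in \cite{G21}:
\begin{align*}
a_1&=2T^2z^2+\tfrac12+2G^2t_1+\frac{15G^2}{2z^2},\\
a_0&=T^4z^4+\big(\tfrac92+2G^2t_1\big)T^2z^2+\frac{15G^2-4G^4t_1}{8z^2}-\frac{135G^4}{16z^4}.
\end{align*}

\subsubsection*{Second example}
With $u=\xi-\frac{15}4$ we have $\chi_3(\xi)=u(u^2+4u-16c)$, so up to a constant
\[
\op=\A_3^3-\tfrac{29}4\A_3^2+\big(\tfrac{195}{16}-16G^2T^2\big)\A_3+3\alpha G^4\A_1 .
\]
The last term is printed as $3G^2t_2\A_1$ in \cite{G21}. The explicit potential in that example shows that $t_2$ there stands for our $\alpha$, and scaling shows that the power of $G$ should be $4$.

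\subsubsection*{Third example}
Put $u=\xi-\frac34$ and $U_\rho=\A_\rho-\frac34$. From \eqref{tri},
\begin{gather*}
\chi_4=(u^2-8u-12c)^2-16c(u-8)^2,\\
\Lambda=384(\delta_6-\delta_4)+(64-16c+\alpha)\delta_2,\\
q=-\tfrac{96}5(u-4),\qquad p=-\tfrac16(u^3+4u^2-4cu+48c)-\tfrac14\alpha u .
\end{gather*}
Since $\gamma_4/\gamma_2=1152$, we have $\op=60R$, that is,
\begin{align*}
\op={}&(U_4-4)\chi_4(\A_4)+\big(20\alpha(U_2-2)+60\beta\big)\chi_2(\A_2)\\
&-10\alpha(U_0^3+4U_0^2-4cU_0+48c)-15\alpha^2U_0 .
\end{align*}
Apply \eqref{scale}, put $\alpha=\frac43t_2$ and $\beta=\frac4{45}t_3$, and use $3\A_0=4\A_2-\A_4$ in the terms linear in $\A_0$. The result is the operator of \cite[Theorem 5.3]{G21}.

\subsubsection*{Fourth example}
Put $u=\xi-\frac{15}4$ and $U_\rho=\A_\rho-\frac{15}4$. Now
\begin{gather*}
\chi_5=(u^2-12u-16c)\big((u+4)(u^2-12u-16c)-48c(u-12)\big),\\
\Lambda=1152\big(-40\delta_9+60\delta_7+(c-24)\delta_5+(2-c)\delta_3\big)+\alpha\delta_3 ,
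\end{gather*}
and $\op=112R$ is
\begin{align*}
\op={}&\big(U_5^2-8U_5+\tfrac{48}5(4-c)\big)\chi_5(\A_5)+\big(21\alpha(U_3-4)+112\beta\big)\chi_3(\A_3)\\
&-7\alpha\big(U_1^4+16U_1^3+16(3-c)U_1^2-64cU_1+384c(8-c)\big)-14\alpha^2U_1 .
\end{align*}
This has the form stated in \cite[Theorem 5.4]{G21}, where the repeated symbol $u_7$ must be read as three separate coefficients, and it supplies the values omitted there. The term in $t_3^2$, which is displayed there, agrees with ours because $\alpha=\frac{32}{15}t_3$ and $2\A_1=3\A_3-\A_5$.

\section{Final comments}

The two comments below are not needed for Theorem~\ref{main}.

The first gives the analytic meaning of \eqref{crit}. Let $g,h$ be smooth on $(0,1]$ and given near $0$ by convergent series in $F_\mu$. Write Lagrange's identity as $gRh-hRg=C(g,h)'$. Replacing $h$ by $h\log z$ shows that $g\dot Rh-C(g,h)/z$ is the derivative of a Laurent series. So $B_R(g,h)$ is the value of $C(g,h)$ at $z=0$, and \eqref{crit} says that $R$ is symmetric for $\int_0^1gh\,dz+M(g,h)$. This form, which includes a term concentrated at the origin, is the one to use for functions that do not vanish near $0$.

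The second concerns any number $n\le\nu$ of steps, with $\alpha\neq0$. Put $d=n\nu+1$. In \eqref{ansatz} let $p(0)=0$, $\deg p\le d$ and $\deg q_i\le d-\mu-2i$. This leaves
\[
d+\sum_{i=1}^n(d+1-\mu-2i)=nd+1
\]
unknowns. Condition \eqref{crit} is one linear equation for each pair $g=e_{\mu+2i}$, $h=e_{\mu+2j}$ with $0\le i<n$ and $j>i$. The operators $R$ and $\dot R$ lower indices by at most $2d$, and $m$ lowers them by at most $2\nu$, so the equation is trivial when $i+j\ge d+n$. There remain $\sum_{i<n}(d+n-1-2i)=nd$ equations, and hence a nonzero solution. Choosing its entries to be coprime polynomials in $c$, we can again remove the restriction on $T$ by continuity. The resulting $R$ is not constant. This is clear if all $q_i$ vanish. Otherwise \eqref{B0} and \eqref{B1}, applied at the last nonzero $q_i$, show that $B_R\ne0$. We obtain the following.

\begin{theorem}
Let $1\le n\le\nu$ and $\alpha\ne0$, and let $\theta$ have no zero in $(0,T]$. The integral operator with kernel \eqref{kernel} commutes with a nonconstant sum of polynomials in $\A_{\nu-n},\A_{\nu-n+2},\dots,\A_{\nu+n}$, of order at most $2n\nu+2$.
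\end{theorem}

For $n\ge3$ we do not know a closed formula like \eqref{one} or \eqref{two}.

\begin{thebibliography}{99}

\bibitem{BHY} B. Bakalov, E. Horozov and M. Yakimov, \emph{Bispectral algebras of commuting ordinary differential operators}, Comm. Math. Phys. 190 (1997), 331--373.

\bibitem{CY} W. R. Casper and M. T. Yakimov, \emph{Integral operators, bispectrality and growth of Fourier algebras}, J. Reine Angew. Math. 766 (2020), 151--194; arXiv:1807.09314.

\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem{EM} W. N. Everitt and C. Markett, \emph{On a generalization of Bessel functions satisfying higher-order differential equations}, J. Comput. Appl. Math. 54 (1994), 325--349.

\bibitem{G96} F. A. Gr\"unbaum, \emph{Band-time-band limiting integral operators and commuting differential operators}, Algebra i Analiz 8 (1996), 122--126.

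\bibitem{G21} F. A. Gr\"unbaum, \emph{Commuting integral and differential operators and the master symmetries of the Korteweg--de Vries equation}, arXiv:2107.00688 (2021).

\bibitem{GY} F. A. Gr\"unbaum and M. Yakimov, \emph{The prolate spheroidal phenomena and bispectrality}, arXiv:math-ph/0303041 (2003).

\bibitem{Ma} C. Markett, \emph{On the higher-order differential equations for the generalized Laguerre polynomials and Bessel functions}, arXiv:1708.00230 (2017).

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{S} D. Slepian, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty IV}, Bell System Tech. J. 43 (1964), 3009--3057.

\bibitem{SP} D. Slepian and H. O. Pollak, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty I}, Bell System Tech. J. 40 (1961), 43--63.

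\bibitem{W} G. Wilson, \emph{Bispectral commutative ordinary differential operators}, J. Reine Angew. Math. 442 (1993), 177--204.

\bibitem{ZM} J. P. Zubelli and F. Magri, \emph{Differential equations in the spectral parameter, Darboux transformations and a hierarchy of master symmetries for KdV}, Comm. Math. Phys. 141 (1991), 329--351.

\end{thebibliography}

\end{document}
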